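\documentclass{lms}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\V}{{\mathcal{V}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newnumbered{definition}{Definition}
\newnumbered{remark}{Remark}

\title[Real quantum circuits without ancillas.]{Real quantum circuits without ancillas.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classno{81P68 (primary), 11E57, 20G30 (secondary)}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal matrix over $\Z[1/2]$ on $n\geq 4$ qubits has a Toffoli--Hadamard circuit without ancillas
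if and only if its determinant and its spinor norm are trivial.
The same criterion holds for real Clifford+$T$ circuits over $\Z[1/\sqrt2]$.
For large $n$ it holds for every finite set of real algebraic gates that contains the Toffoli and Hadamard gates.
\end{abstract}

\section{Introduction.}

The exact synthesis problem asks which matrices are products of given quantum gates.
For the Clifford+$T$ gates it was solved by Giles and Selinger \cite{GS}.
With one auxiliary qubit, or {\em ancilla}, one obtains all unitary matrices over $\Z[1/\sqrt2,i]$.
Without ancillas, on at least four qubits, one obtains those of determinant $1$.
Amy, Glaudell and Ross \cite{AGR} proved characterizations with one ancilla for several smaller universal gate sets,
among them the Toffoli--Hadamard gates of Shi \cite{Shi}.
For their two non-real gate sets they also treat circuits without ancillas, again by the determinant.
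This leaves the real gate sets. For the Toffoli--Hadamard gates on three qubits see \cite{ARW}.

We solve the problem without ancillas in the real case.
Here the determinant does not suffice, and the missing invariant is the spinor norm.

Theorems \ref{dyadic}, \ref{TH} and \ref{realCT} describe the circuits on $n\geq4$ qubits for the three real gate sets of \cite{AGR}.
Theorem \ref{main} allows any finite number of further real gates with algebraic entries.
In this generality the necessity of our conditions is proved as soon as $n$ exceeds the width of the gates,
and their sufficiency for all large $n$, without an explicit bound.

Section \ref{circuits} works with an unlimited number of coordinates and shows that every unit vector over the ring of the gates
can be reached exactly.
Section \ref{spinor} introduces the spinor norm and settles the case of $\Z[1/2]$.
Section \ref{arith} provides the facts on arithmetic spin groups that bound the number of coordinates,
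and Section \ref{results} combines these results.
The last two sections contain applications and the real Clifford+$T$ gates.

\section{Circuits.}\label{circuits}

We equip $\R^N$ with the standard basis $e_1,\ldots,e_N$ and the standard scalar product.
For a commutative ring $A$ let $O_N(A)$ be the group of $N\times N$ matrices $U$ over $A$ with $U^TU=I$.
The reflection along $v$ is $\sigma_v:x\mapsto x-2\frac{(x,v)}{(v,v)}v$.
We call $(v,v)$ the {\em norm} of $v$, and $v$ a {\em unit vector} if its norm is $1$.
Put $\D:=\Z[1/2]$.

\begin{definition}
A {\em real gate} on $k$ qubits is an element of $O_{2^k}(\R)$.
For a set $\G$ of real gates and $N=2^n$, the {\em circuit group} $C_n(\G)\leq O_N(\R)$
is generated by the gates in $\G$, each applied to any ordered tuple of distinct factors of $(\R^2)^{\otimes n}$.
\end{definition}

So $C_n(\G)$ consists of the matrices that have a circuit without ancillas.
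Let $X$, $CX$ and $CCX$ be the permutation matrices of the NOT, controlled NOT and Toffoli gates, and put
$$H:=\frac1{\sqrt2}\left(\begin{array}{cc}1&1\\1&-1\end{array}\right),\qquad K:=H\otimes H,\qquad \G_0:=\{X,CX,CCX,K\}.$$
We order the basis so that a gate $G$ on the last qubits acts as $I\otimes G=G\oplus\ldots\oplus G$.

Throughout, $\G$ is a finite set of real gates that contains $\G_0$.
After tensoring with identity matrices we may assume that all gates act on the same number $k\geq3$ of qubits.
Two qubits are interchanged by three gates $CX$.
Hence $C_n(\G)$ is generated by $C_n(\G_0)$ and the $I\otimes G$ with $G\in\G$, for all $n\geq k$.

\begin{definition}
The {\em ring of $\G$} is the subring $R$ of $\R$ generated by all products of two entries of the same gate $G\in\G$.
\end{definition}

This ring contains $\D$, and it equals $\D$ for $\G_0$ and for $\G_0\cup\{H\}$.

Embed $O_r(A)$ into $O_{r+1}(A)$ by $U\mapsto U\oplus1$ and let $O_\infty(A)$ be the union of these groups.
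It acts on the module $A^{(\infty)}$ of vectors of finite support.
For $G\in\G$ put $\hat G:=G\oplus G\oplus\ldots$ and let
$$\Delta:=\langle\, O_\infty(\D),\ \hat G\,O_\infty(\D)\,\hat G^{-1}\mid G\in\G\,\rangle\leq O_\infty(R).$$

\begin{theorem}\label{stable}
The group $\Delta$ is transitive on the unit vectors of $R^{(\infty)}$ and contains the commutator subgroup of $O_\infty(R)$.
\end{theorem}

We need three lemmas on the orbit $\U:=\Delta e_1$.
The second is a form of the linear combination of unitaries of \cite{CW},
and the third is an exact amplitude amplification in the spirit of \cite{BHMT}.
Note that $\U$ is stable under signed permutations of the coordinates.
We write $[x,y,\ldots]$ for the concatenation of finite vectors.

\begin{lemma}\label{rules}
Let $u,u'\in\U$.
\begin{itemize}
\item[(a)] Every unit vector over $\D$ lies in $\U$.
\item[(b)] If $(u,u')=0$ then $\Delta$ contains the reflection $\sigma_{u-u'}$, which interchanges $u$ and $u'$.
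\item[(c)] If $(u,u')=-1/2$ then $u+u'\in\U$.
\item[(d)] If $u=ae_i+x$ and the supports of $e_i$, $x$ and $u'$ are pairwise disjoint, then $au'+x\in\U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $d$ is such a vector and $j$ is outside its support, then $\sigma_{d-e_j}\in O_\infty(\D)$ maps $e_j$ to $d$.

(b) Write $u=\delta e_1$ and $u'=\delta'e_1$ with $\delta,\delta'\in\Delta$, and choose a basis vector $e\neq e_1$ fixed by $\delta$ and $\delta'$.
Then $\sigma_{u-e}=\delta\sigma_{e_1-e}\delta^{-1}\in\Delta$ and likewise $\sigma_{u'-e}\in\Delta$.
Conjugating the second reflection by the first gives $\sigma_{u-u'}$.

(c) The reflection $\sigma_u$ is conjugate to $\sigma_{e_1}$ under $\Delta$, and $\sigma_u(u')=u'+u$.

(d) Apply $\sigma_{e_i-u'}$ to $u$.
\end{proof}

\begin{lemma}\label{small}
For every $v\in R^r$ there are an integer $l\geq0$ and a vector $y$ with $[2^{-l}v,y]\in\U$.
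\end{lemma}

\begin{proof}
Let $B\subseteq R$ be the set of all coordinates of vectors in $\U$, which is also the set of all entries of matrices in $\Delta$.
It contains $1/2$, it is closed under negation, and by Lemma \ref{rules}(d) it is closed under multiplication.
Let $a,b\in B$. Two applications of Lemma \ref{rules}(d) to $\frac12[1,1,1,1]$ give a vector in $\U$
that has $a/2,b/2,0,0$ among its coordinates. Applying $K$ to these four coordinates shows $(a+b)/4\in B$.
Hence $\bigcup_j2^jB$ is a ring.

Let $G\in\G$ and let $\tau$ interchange the $s$-th coordinate of the first block of $\hat G$ with the $t$-th coordinate of the second block.
Then $(Ge_s)(Ge_t)^T$ is a block of $\hat G\tau\hat G^{-1}$.
So $B$ contains the generators of $R$, and $\bigcup_j2^jB=R$.

Now choose $j$ such that $4^j\geq r$ and $2^{-j}v_i\in B$ for all $i$.
Start with the unit vector that has $4^j$ coordinates equal to $2^{-j}$.
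For $1\leq i\leq r$ use Lemma \ref{rules}(d) to replace $e_i$ by a vector of $\U$ that has a coordinate $2^{-j}v_i$ and is supported on new coordinates.
The result has $4^{-j}v_1,\ldots,4^{-j}v_r$ among its coordinates.
\end{proof}

\begin{lemma}\label{double}
Let $v\in R^r$ be a unit vector and let $\varepsilon\in\D$ with $0<\varepsilon\leq1/2$.
If $[\varepsilon v,y]\in\U$ for some $y$, then $[2\varepsilon v,y']\in\U$ for some $y'$.
\end{lemma}

\begin{proof}
By Lagrange's four-square theorem every non-negative element of $\D$ is the norm of a vector over $\D$.

We first show that $[\varepsilon v,d]\in\U$ for every vector $d$ over $\D$ of norm $1-\varepsilon^2$.
The vectors $w_\pm:=[\varepsilon v,\pm y]$ lie in $\U$ and $(w_+,w_-)=2\varepsilon^2-1$.
Choose $z$ over $\D$ of norm $(2+\varepsilon^2)/4$.
Then $[1/2,d/2,\pm z]$ is a unit vector over $\D$, so $u_\pm:=[w_\pm/2,d/2,\pm z]\in\U$ by Lemma \ref{rules}(a) and (d).
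Since
$$(u_+,u_-)=\frac{(2\varepsilon^2-1)+(1-\varepsilon^2)-(2+\varepsilon^2)}4=-\frac12,$$
Lemma \ref{rules}(c) gives $u_++u_-=[\varepsilon v,0,d,0]\in\U$.

Now choose $p,q$ over $\D$ of norms $1/4-\varepsilon^2$ and $3/4$.
By the first step the two vectors $[\varepsilon v,p,\pm q]$ lie in $\U$.
Their scalar product is $-1/2$, so their sum $[2\varepsilon v,2p,0]$ lies in $\U$.
\end{proof}

\begin{proof} (of Theorem \ref{stable})
Let $v\in R^r$ be a unit vector.
Lemma \ref{small} and $l$ applications of Lemma \ref{double} give $[v,y]\in\U$ for some $y$.
Comparing norms shows $y=0$, so $v\in\U$.

Let $U\in O_r(R)$. By Lemma \ref{rules}(b) the reflections that interchange $[Ue_j,0]$ and $[0,e_j]$, for $1\leq j\leq r$, lie in $\Delta$.
Their product is $\left(\begin{smallmatrix}0&U\\U^{-1}&0\end{smallmatrix}\right)$, and hence $U\oplus U^{-1}\in\Delta$.
As in Whitehead's lemma, the commutator of $U\oplus U^{-1}\oplus I$ and $V\oplus I\oplus V^{-1}$ is $UVU^{-1}V^{-1}\oplus I\oplus I$.
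\end{proof}

\section{The spinor norm of a circuit.}\label{spinor}

Let $A$ be a commutative ring in which $2$ is invertible.
The double cover $\Pin_N\to O_N$ defines the {\em spinor norm}
$$\theta:O_N(A)\to H^1(A,\mu_2),$$
a homomorphism to an abelian group of exponent at most $2$ (see \cite[Chapter IV]{Knus}).
It is compatible with ring homomorphisms and with $U\mapsto U\oplus1$.
The target contains $A^*/A^{*2}$, with equality if $A$ is local, and $\theta(\sigma_v)$ is the class of $(v,v)$ whenever this norm is a unit.
If $A$ is an integrally closed domain with field of fractions $F$, then $H^1(A,\mu_2)$ embeds into $F^*/F^{*2}$.
In this case $\theta(U)$ is found by writing $U$ as a product of reflections over $F$ and multiplying the norms of their vectors.

\begin{definition}
Let $\Omega_N(A):=\{U\in O_N(A)\mid\det(U)=1,\ \theta(U)=1\}$. This is the image of $\Spin_N(A)$.
\end{definition}

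Part (a) of the next lemma, which reads the sign of a permutation from its spinor norm, is \cite[Lemma 4.2]{GN} in another normalization.

\begin{lemma}\label{basic}
Let $\D\subseteq A\subseteq\R$ be a ring.
\begin{itemize}
\item[(a)] The spinor norm of a signed permutation matrix is $1$ if the underlying permutation is even, and the class of $2$ if it is odd.
\item[(b)] If $U\in O_r(A)$ and $N\geq2r$, then $U\oplus U\oplus I\in\Omega_N(A)$.
\item[(c)] If all products of two entries of $G\in O_N(\R)$ lie in $A$, then $G$ normalizes $\Omega_N(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sign change $\sigma_{e_i}$ has spinor norm $1$ and the transposition $\sigma_{e_i-e_j}$ has spinor norm $2$.

(b) The matrices $U\oplus I\oplus I$ and $I\oplus U\oplus I$ are conjugate in $O_N(A)$.
So the determinant and the spinor norm of their product are squares and hence trivial.

(c) The group $\Spin_N(A)$ consists of the elements of $\Spin_N(\R)$ that lie in the even Clifford algebra over $A$.
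This algebra is generated by the $e_ie_j$ and contains the $(Ge_i)(Ge_j)$.
So the automorphism of the real Clifford algebra induced by $G$ maps $\Spin_N(A)$ into itself, and the same holds for $G^{-1}=G^T$.
\end{proof}

\begin{theorem}\label{dyadic}
For $n\geq4$ and $N=2^n$ we have $C_n(\G_0)=\Omega_N(\D)$. This group has index $4$ in $O_N(\D)$.
\end{theorem}

\begin{proof}
Put $C:=C_n(\G_0)$. Every generator of $C$ leaves a qubit untouched, so it is conjugate by a permutation matrix to some $U\oplus U$.
Hence $C\leq\Omega_N(\D)$ by Lemma \ref{basic}(b).

The gates $X$, $CX$ and $CCX$ generate $\Alt_N$ for $n\geq4$, see \cite{SPMH}.
The group $C$ also contains the non-scalar diagonal matrix obtained by conjugating a gate $X$ by $K$.
Its commutator with a suitable $3$-cycle changes exactly two signs.
So $C$ contains the group $W$ generated by $\Alt_N$ and all $\sigma_{e_i}\sigma_{e_j}$.

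Let $\V$ consist of the $\pm e_i$ and of all unit vectors with four coordinates $\pm1/2$, and let $E:=\langle\sigma_u\mid u\in\V\rangle$.
Put $h:=\frac12(e_1+\ldots+e_4)$ and $h':=\frac12(e_5+\ldots+e_8)$.
Conjugating $\sigma_{e_1}\sigma_{e_5}$ by $I\otimes K$ gives $\sigma_h\sigma_{h'}\in C$.
Conjugating $\sigma_{e_1}\sigma_{e_9}$ by this element gives $\sigma_{e_1-h}\sigma_{e_9}\in C$.
Since $W$ is transitive on the unit vectors with four coordinates $\pm1/2$, it follows that $\sigma_u\sigma_{u'}\in C$ for all $u,u'\in\V$.
So $C$ contains all elements of $E$ of determinant $1$.

By \cite[Section 5]{AGR} the group $O_N(\D)$ is generated by the signed permutation matrices and $K\oplus I$.
Any two Hadamard matrices of order $4$ are equivalent, so $K\oplus I$ is obtained from $\sigma_h$ by signed permutations of rows and columns.
As $\Sym_N$ normalizes $E$, every $U\in O_N(\D)$ has the form $U=g\pi$ with $g\in E$ and $\pi\in\Sym_N$.
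Here $\theta(g)=1$. By Lemma \ref{basic}(a) the image of $(\det,\theta)$ is therefore $\{\pm1\}\times\{1,2\}$.
If $U\in\Omega_N(\D)$ then $\pi$ is even, hence $\det(g)=1$ and $U\in C$.
\end{proof}

\begin{remark}
The bound $n\geq4$ is sharp, since $C_3(\G_0)$ is the finite automorphism group of the lattice $E_8$, see \cite{ARW}.
\end{remark}

\section{Arithmetic spin groups.}\label{arith}

In this section $R$ is a finitely generated ring of real algebraic numbers that contains $\D$, and $F$ is its field of fractions.
Then $R$ has finite index in its integral closure, which is the ring of $S$-integers of $F$
for a finite set $S$ that contains the archimedean and the dyadic places.
For an odd prime $\ell$ put $R_\ell:=R\otimes\Z_\ell$.
This is an open subring of $F_\ell:=F\otimes\Q_\ell$, and it is the maximal order for almost all $\ell$.
It is a finite product of $\ell$-adic fields and of complete local rings with finite residue field.
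An element of $F$ lies in $R$ if and only if it lies in every $R_\ell$.
A vector is {\em unimodular} if its coordinates generate the unit ideal. This can also be tested over the $R_\ell$.

We use two classical theorems. A regular quadratic space $V$ over $F$ of dimension at least $5$ is isotropic at the dyadic places.
So {\em strong approximation} \cite[Theorem 7.12]{PR} says that $\Spin(V)(F)$ is dense in the restricted product of the $\Spin(V)(F_\ell)$, $\ell$ odd.
With Hensel's lemma it shows that
\begin{equation}\label{onto}
\Spin_r(R)\to\Spin_r(R/\mathfrak a)\ \mbox{ is surjective for $r\geq5$ and every ideal $\mathfrak a\neq0$.}
\end{equation}
{\em Witt's theorem} over a local ring $A$ with $2\in A^*$ implies that $O_r(A)$ is transitive on the unimodular vectors of a given norm \cite[\S4]{KneserBook}.

\begin{lemma}\label{perfect}
The group $\Omega_8(R)$ is finitely generated and perfect.
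\end{lemma}

\begin{proof}
It suffices to treat $\Gamma:=\Spin_8(R)$.
This is an $S$-arithmetic group, so it is finitely generated \cite[Theorem 5.11]{PR}.
At a dyadic place the Witt index of the form is at least $2$.
By Margulis' normal subgroup theorem \cite{Margulis} the infinite normal subgroup $[\Gamma,\Gamma]$ therefore has finite index.
For spin groups of dimension at least $8$ and $S$-rank at least $2$ the congruence kernel is central \cite{Kneser},
and it is then trivial if $S$ contains a finite place at which the form is isotropic \cite{PrR}.
So $[\Gamma,\Gamma]$ contains the kernel of the map (\ref{onto}) for some $\mathfrak a$.

It remains to see that $\Spin_8(A)$ is perfect for a finite local ring $A$ with residue field $\mathbb F_q$, $q$ odd.
The group $\Spin_8(\mathbb F_q)$ is perfect.
The kernel of the reduction has a filtration whose quotients are sums of copies of the Lie algebra $\mathfrak{so}_8(\mathbb F_q)$,
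and this module has no non-zero quotient with trivial action.
\end{proof}

The next lemma is a standard use of strong approximation, in the manner of Eichler and Kneser.

\begin{lemma}\label{orbits}
Let $r\geq6$ and let $x\in R^r$ be unimodular of norm $a\neq0$.
\begin{itemize}
\item[(a)] Every unimodular vector $y\in R^r$ of norm $a$ lies in $\Omega_r(R)x$.
\item[(b)] There is a unimodular vector of norm $a$ in $R^5$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be a local factor of some $R_\ell$ or $F_\ell$, or a finite field of odd order.
A regular form of rank at least $4$ over $A$ represents every unit.
A unimodular vector of $A^r$ lies in a regular submodule of rank at most $2$, so it is fixed by reflections of every spinor norm.
With Witt's theorem this shows that
\begin{equation}\label{local}
\Spin_r(A)\ \mbox{ is transitive on the unimodular vectors of any given norm.}
\end{equation}
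The same holds for $r=5$ if the norm is a unit.
Moreover $A^5$ contains a hyperbolic plane, and hence unimodular vectors of every norm.

(a) By Witt's theorem there is $g_0\in O_r(F)$ with $g_0x=y$. Its spinor norm is positive at all real places of $F$.
The space $x^\perp$ has dimension at least $5$ and is positive definite at these places, so it represents $1$ and $\theta(g_0)$ by the Hasse--Minkowski theorem.
Multiplying $g_0$ by at most two reflections along vectors of $x^\perp$ we obtain $g\in\Spin_r(F)$ with $gx=y$.
The sets
$$\{s\in\Spin(x^\perp)(F_\ell)\mid gs\in\Spin_r(R_\ell)\}$$
are open, they are non-empty by (\ref{local}), and for almost all $\ell$ they contain the integral points.
By strong approximation they have a common element $s\in\Spin(x^\perp)(F)$. Then $gs\in\Spin_r(R)$ maps $x$ to $y$.

(b) By the Hasse--Minkowski theorem there is $y_0\in F^5$ of norm $a$.
The sets
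$$\{s\in\Spin_5(F_\ell)\mid sy_0\mbox{ is a unimodular vector of }R_\ell^5\}$$
are open and non-empty by the first paragraph, and for almost all $\ell$ they contain the integral points.
For a common element $s\in\Spin_5(F)$ the vector $sy_0$ is as required.
\end{proof}

\begin{proposition}\label{generation}
For $N\geq8$ the group $\Omega_N(R)$ is generated by $\Omega_8(R)$ and $\Alt_N$.
\end{proposition}

\begin{proof}
The stabilizer of $e_i$ in $\Omega_N(R)$ is a conjugate of $\Omega_{N-1}(R)$ under $\Alt_N$.
By induction it suffices to show that for $N\geq9$ these stabilizers generate $\Omega_N(R)$.
For this it is enough that the group $\Gamma$ which they generate moves every unit vector $v=[v_1,\ldots,v_N]$ to $e_1$.
If some coordinate of $v$ vanishes, then Lemma \ref{orbits}(a) moves $v$ to a basis vector, and then to $e_1$.
So assume that no coordinate vanishes.

Choose a finite non-empty set $T$ of maximal ideals of $R$ that includes all those containing $v_1$,
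such that $[v_2,\ldots,v_N]$ is non-zero modulo every $\mathfrak m\in T$.
By (\ref{onto}) and (\ref{local}) we may apply an element of the stabilizer of $e_1$ to achieve $v_N\in\mathfrak m$ for all $\mathfrak m\in T$.
Now $x:=[v_1,\ldots,v_{N-1}]$ is non-zero modulo every $\mathfrak m\in T$, and $v_1$ lies in no other maximal ideal.
So $x$ is unimodular, and its norm $1-v_N^2$ is not zero.
By Lemma \ref{orbits} the stabilizer of $e_N$ moves $x$ into $R^5$. Then the sixth coordinate of $v$ vanishes.
\end{proof}

\section{The main results.}\label{results}

\begin{theorem}\label{main}
Let $\G\supseteq\G_0$ be a finite set of real gates on $k$ qubits with algebraic entries, and let $R$ be the ring of $\G$.
There is $n_0>k$ such that the following hold for all $n\geq n_0$ and $N=2^n$.
\begin{itemize}
\item[(a)] A matrix $U\in O_N(R)$ lies in $C_n(\G)$ if and only if $\det(U)=1$ and $\theta(U)=1$.
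\item[(b)] A matrix $U\in O_N(\R)$ lies in $C_n(\G)$ if and only if $U=(I\otimes G_1\cdots G_s)V$
with $s\geq0$, distinct gates $G_1,\ldots,G_s\in\G$ and $V\in\Omega_N(R)$.
\end{itemize}
In both parts the conditions are necessary for all $n>k$.
\end{theorem}

\begin{proof}
\underline{$\Rightarrow:$}
Let $n>k$. By Theorem \ref{dyadic} the group $C_n(\G)$ is contained in the group $\Gamma$ generated by $\Omega_N(R)$ and the $I\otimes G$.
By Lemma \ref{basic}(c) the subgroup $\Omega_N(R)$ is normal in $\Gamma$.
For $G,G'\in\G$ the matrices $G^2$ and $GG'G^TG'^T$ have entries in $R$.
By Lemma \ref{basic}(b) we have $I\otimes P\in\Omega_N(R)$ for every $P\in O_{2^k}(R)$.
So the images of the $I\otimes G$ in $\Gamma/\Omega_N(R)$ commute and have order at most $2$.
This gives the condition in (b).
If moreover $U\in O_N(R)$, then $P:=G_1\cdots G_s$ has entries in $R$, and hence $U\in\Omega_N(R)$.

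\underline{$\Leftarrow:$}
We have to show that $\Omega_N(R)\leq C_n(\G)$ for large $n$.
Let $\delta,\delta'\in\Delta$. Both are products of matrices $g=\hat Gf\hat G^{-1}$ with $G\in\G\cup\{I\}$ and $f\in O_M(\D)$,
where $M$ is a suitable multiple of $2^k$. We regard these matrices as elements of $O_M(R)$.
Let $N\geq3M$ and $n>k$.
Then $f\oplus f\oplus I\in C_n(\G_0)$ by Lemma \ref{basic}(b) and Theorem \ref{dyadic}.
Conjugation by $I\otimes G$ gives $g\oplus g\oplus I\in C_n(\G)$.
Hence $C_n(\G)$ contains $\delta\oplus\delta\oplus I_M\oplus I$, and in the same way $\delta'\oplus I_M\oplus\delta'\oplus I$.
The commutator of these two matrices is $\delta\delta'\delta^{-1}\delta'^{-1}\oplus I$.
So every element of $[\Delta,\Delta]$ lies in $C_n(\G)$ for all large $n$.

The group $\Omega_8(R)$ is perfect by Lemma \ref{perfect}.
By Theorem \ref{stable} it is therefore contained in $\Delta$, and then in $[\Delta,\Delta]$.
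Since it is finitely generated, there is $n_0>k$ with $\Omega_8(R)\leq C_n(\G)$ for all $n\geq n_0$.
The group $C_n(\G)$ also contains $\Alt_N$, so Proposition \ref{generation} completes the proof.
\end{proof}

\begin{theorem}\label{TH}
Let $n\geq4$ and $N=2^n$. The matrices with a circuit over $\{X,CX,CCX,H\}$ without ancillas form the group
$$\Omega_N(\D)\ \cup\ (I\otimes H)\,\Omega_N(\D).$$
\end{theorem}

\begin{proof}
Since $K=H\otimes H$, the circuit group is $C_n(\G_0\cup\{H\})$.
By Theorem \ref{dyadic} it is generated by $\Omega_N(\D)$ and the involution $I\otimes H$,
which normalizes $\Omega_N(\D)$ by Lemma \ref{basic}(c).
\end{proof}

\section{Applications to ancillas and controlled gates.}

Let $\G$, $R$ and $n_0$ be as in Theorem \ref{main}.
An ancilla is called {\em borrowed} if its initial state is arbitrary and is restored by the circuit.
A circuit for $U$ with one borrowed ancilla is thus a circuit for $I_2\otimes U=U\oplus U$.
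Lemma \ref{basic}(b) and Theorem \ref{main} give the following.

\begin{corollary}
For $n\geq n_0-1$ every matrix in $O_{2^n}(R)$ has a circuit over $\G$ with one borrowed ancilla.
\end{corollary}

Classical Toffoli circuits on at least four bits compute only even permutations.
For quantum circuits the determinant does not exclude an odd permutation once signs are allowed.
The spinor norm does, unless the gates produce $\sqrt2$.

\begin{corollary}
Let $n\geq n_0$ and let $U$ be a signed permutation matrix whose underlying permutation is odd.
Then $U\in C_n(\G)$ if and only if $\det(U)=1$ and $\sqrt2\in R$.
For the Toffoli--Hadamard gates no such $U$ has a circuit without ancillas on $n\geq4$ qubits.
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(a) the spinor norm of $U$ is the class of $2$ in $R^*/R^{*2}$.
Apply Theorems \ref{main} and \ref{TH}.
\end{proof}

Our last application concerns real analogues of the Clifford-cyclotomic gates, whose synthesis with ancillas is studied in \cite{Cyclo}.

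\begin{corollary}
Let $m$ be a multiple of $4$, let $\rho\in O_2(\R)$ be the rotation through $2\pi/m$ and let $\G=\G_0\cup\{I_2\oplus\rho\}$.
Put $F:=\Q(\cos\frac{2\pi}m)$.
For large $n$ the group $C_n(\G)$ consists of the orthogonal matrices over $\D[\cos\frac{2\pi}m]$
of determinant $1$ whose spinor norm is a square in $F$.
The fully controlled rotation $I_{N-2}\oplus\rho$ has no circuit without ancillas for any $n\geq4$, whereas its square has one for large $n$.
\end{corollary}

\begin{proof}
Since $\sin\frac{2\pi}m=\cos\frac{2\pi(m/4-1)}m$, the ring of $\G$ is $R=\D[\cos\frac{2\pi}m]$.
It is the ring of integers of $F$ with $2$ inverted, so it is integrally closed, and it contains the entries of all gates.
The first claim follows from Theorem \ref{main}(a).
The rotation $\rho$ equals $\sigma_u\sigma_{e_1}$ with $u=e_1+\rho e_1$.
Its spinor norm is $(u,u)=(2\cos\frac\pi m)^2$.
This is not a square in $F$, because $\cos\frac\pi m$ has degree $2[F:\Q]$ for even $m$.
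\end{proof}

\section{An explicit bound for real Clifford+$T$ circuits.}

The third real gate set of \cite{AGR} is $\{X,CX,CCX,H,CH\}$, where $CH=I_2\oplus H$. Its ring is $\Z[1/\sqrt2]$.
In this case Theorem \ref{main} holds with $n_0=4$, and the results of Section \ref{arith} are not needed.

\begin{theorem}\label{realCT}
Let $n\geq4$ and $N=2^n$. The matrices with a circuit over $\{X,CX,CCX,H,CH\}$ without ancillas form the group $\Omega_N(\Z[1/\sqrt2])$.
It has index $4$ in $O_N(\Z[1/\sqrt2])$.
\end{theorem}

\begin{proof}
Put $R:=\Z[1/\sqrt2]$ and let $C$ be the circuit group.
As in the proof of Theorem \ref{dyadic} we have $W\leq C\leq\Omega_N(R)$.
Let $c:=I\otimes CH$.
Then $c\,\sigma_{e_1}\sigma_{e_3}c=\sigma_{e_1}\sigma_{e_3+e_4}$ is a signed permutation matrix with odd underlying permutation.
Hence $C$ contains the group $M^+$ of all signed permutation matrices of determinant $1$.
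For the even permutation $\pi=(1,3)(2,4)$ we get
$$c\pi c\pi=H\oplus H\oplus I\in C.$$

The matrix $H\oplus I$ is the reflection along $v:=e_1-(e_1+e_2)/\sqrt2$, which has norm $2-\sqrt2$.
Let $\V$ be the orbit of $v$ under all signed permutations and let $E:=\langle\sigma_u\mid u\in\V\rangle$.
The group $M^+$ is transitive on the ordered pairs of vectors in $\V$ with disjoint supports, so $\sigma_u\sigma_{u'}\in C$ for all such pairs.
For arbitrary $u,u'\in\V$ choose $u''\in\V$ with support disjoint from both.
Then $\sigma_u\sigma_{u'}=(\sigma_u\sigma_{u''})(\sigma_{u''}\sigma_{u'})\in C$.
So $C$ contains all elements of $E$ of determinant $1$.

By \cite[Section 5]{AGR} the group $O_N(R)$ is generated by the signed permutation matrices and $H\oplus I$.
So every $U\in O_N(R)$ has the form $U=g\mu$ with $g\in E$ and a signed permutation matrix $\mu$.
Since $2$ is a square in $R$ we have $\theta(\mu)=1$.
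Hence $\theta(U)$ is $1$ if $\det(g)=1$, and otherwise it is the class of $2-\sqrt2$, which is not a square because its norm to $\Q$ is $2$.
This gives the index. If $U\in\Omega_N(R)$ then $\det(g)=1$ and $\mu\in M^+$, so $U\in C$.
\end{proof}

\end{document}
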